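# Dissipative-coupling-assisted laser cooling with a shaped pump: A logarithmic limit set by the internal loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooling by the combined dissipative and dispersive optomechanical couplings is very sensitive to internal cavity loss. In the unresolved sideband regime, the known loss-induced phonon number grows as the square of $\gamma/\omega_M$, the ratio of the external cavity decay rate to the mechanical frequency [arXiv:2007.13650]. We show that shaping the coherent pump reduces this dependence to a logarithm, and that the logarithm cannot be removed. Among pumps whose instantaneous detuning does not exceed $W\sim\gamma$, the minimal phonon number is asymptotically $(\gamma_{\rm int}/4W)\ln(\gamma/\omega_M)$, where $\gamma_{\rm int}$ is the internal decay rate. An explicit waveform attains this value by cooling the oscillator in a stiff optical spring and then releasing it. The same waveform makes the thermal contribution linear in the bath occupation and independent of $\gamma/\omega_M$. The protocol uses one cavity mode and no feedback or squeezed light. The derivation does not assume weak coupling. The state is prepared at a chosen time, and the pump is much stronger than in the stationary protocol.

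## I. Introduction

When a mechanical oscillator modulates both the frequency and the decay rate of a cavity, the Stokes scattering can be cancelled by Fano interference. This effect was identified by Elste, Girvin, and Clerk [1] and allows ground-state cooling with unresolved sidebands. Weiss and Nunnenkamp [2] found the corresponding cooling limit $n_{\rm diss}$. Tagantsev [3] showed that internal loss adds a contribution $n_{\rm int}$, which can be large even at $\gamma_{\rm int}\ll\gamma$. For $\gamma\gg\omega_M$ these results read

$$
n_{\rm diss}=\frac12\sqrt{\frac{n_{\rm th}}{Q}\frac{\gamma}{\omega_M}},\qquad
n_{\rm int}=\frac{\gamma_{\rm int}}{\gamma}\,\frac{\gamma^2}{16\omega_M^2}. \tag{1}
$$

Here $n_{\rm th}$ is the bath occupation and $Q$ is the mechanical quality factor. The tolerable relative loss thus falls as $(\omega_M/\gamma)^2$.

Other routes to cooling with unresolved sidebands use injected or intracavity squeezing [4–6], measurement-based feedback [7], additional optical resonances [8,9], or additional mechanical modes [10]. Pulsed schemes have been developed for the dispersive coupling [11–13]. Chirped pulses in the presence of both couplings were studied numerically by Chen and Wang [14], for moderate linewidths and without internal loss.

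In this paper we keep the cavity of Ref. [3] and optimize the pump. We allow arbitrary amplitude modulation and any instantaneous detuning not exceeding $W$ in modulus, with $W/\gamma$ fixed. Our main result is

$$
n_{\min}\to\frac{\alpha L}{4},\qquad \alpha\equiv\frac{\gamma_{\rm int}}{W},\qquad L\equiv\ln\frac{\gamma}{\omega_M}, \tag{2}
$$

as $\gamma/\omega_M\to\infty$ and $n_{\rm th}/Q\to0$ with $\alpha L$ fixed. The minimum is taken over the pumps and over the ratio of the two coupling constants, within any fixed range containing a neighborhood of $-2W/\gamma$.

Several ingredients of our protocol are known. Cooling in an optical spring was demonstrated in Ref. [15]. Li, Wu, and Wang [16] proposed cooling by a time-dependent optical spring, with a return to the bare frequency. The design of such ramps by the Lewis–Riesenfeld invariant [17] is due to Chen *et al.* [18]. Optical rigidity caused by the dissipative and combined couplings was treated in Refs. [19,20]. What we add is a single pump that keeps the Fano condition throughout the release, a bound on all the noise it introduces, and a matching lower bound.

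Section II gives an exact expression for the phonon number. Section III shows that a constant pump is insufficient at any power. Section IV constructs the protocol, and Sec. V proves its asymptotic optimality. Section VI compares it with other protocols, and Sec. VII summarizes the results.

## II. The model and an exact expression for the phonon number

We use the linearized Langevin equations of Refs. [1–3], with dispersive and dissipative coupling constants $g_\omega$ and $g_\gamma$. They correspond to $\sqrt\gamma$ and the cavity frequency being linear in the displacement. Their applicability to the Michelson–Sagnac interferometer is discussed in Refs. [21,22].

We work in the frame that follows the phase of the intracavity pump. Its amplitude $a_0(t)$ is then real, of either sign, and $\Delta(t)$ is its instantaneous detuning. Both are taken bounded and piecewise smooth, with $a_0$ continuous. They are produced by the input amplitude

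$$
A_0=\frac{\dot a_0+za_0}{\sqrt\gamma},\qquad z=\frac\kappa2-i\Delta,\qquad \kappa=\gamma+\gamma_{\rm int}. \tag{3}
$$

Let $a$ and $b$ describe the optical and mechanical fluctuations, with $x=b+b^\dagger$ and $p=i(b^\dagger-b)$. Then

$$
\begin{aligned}
\dot a&=-za+\sqrt\gamma A_{\rm in}+\sqrt{\gamma_{\rm int}}A_{\rm int}+\big[ig_\omega a_0+g_\gamma(a_0-A_0/\sqrt\gamma)\big]x,\\
\dot x&=\omega_Mp,\qquad \dot p=-\omega_Mx+2f,\\
f&=\Big[g_\omega a_0a+\frac{ig_\gamma}{\sqrt\gamma}(a_0A_{\rm in}-A_0^*a)+{\rm H.c.}\Big]+\sqrt{\gamma_mn_{\rm th}}\,\xi_m .
\end{aligned} \tag{4}
$$

Here $A_{\rm in}$ and $A_{\rm int}$ are independent vacuum noises, $\gamma_m=\omega_M/Q$, and $\xi_m$ is a classical white noise of unit strength.

Since the mechanical frequency will change by a large factor, we describe the mechanical bath by a Brownian force, as in Ref. [21]. We take the usual high-temperature limit, $\gamma_m\to0$ at fixed heating rate $\gamma_mn_{\rm th}$. The mean radiation force is a known function of time, and we assume that a classical force balances it. The phonon number $n=\langle b^\dagger b\rangle$ always refers to the bare oscillator.

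We introduce

$$
\mu=\frac\kappa\gamma,\qquad \Lambda=-\frac{g_\gamma a_0}{\kappa},\qquad R=\kappa\frac{g_\omega}{g_\gamma},\qquad \omega_h=(\mu+1)\Delta+R. \tag{5}
$$

At $\gamma_{\rm int}=0$, $\Lambda^2$ and $\omega_h$ reduce to the parameters $U$ and $\omega_h$ of Ref. [3]. We also introduce the independent vacuum noises

$$
C_{\rm in}=\frac{\sqrt\gamma A_{\rm in}+\sqrt{\gamma_{\rm int}}A_{\rm int}}{\sqrt\kappa},\qquad
D_{\rm in}=\frac{\sqrt\gamma A_{\rm int}-\sqrt{\gamma_{\rm int}}A_{\rm in}}{\sqrt\kappa}.
$$

Eliminating $A_0$, we find

$$
\begin{aligned}
\dot a&=-za+\sqrt\kappa\,C_{\rm in}+[\mu\dot\Lambda+(\mu z-\kappa-iR)\Lambda]x,\\
f&=\big\{i[\mu\dot\Lambda+(\mu z^*+iR)\Lambda]a-i\sqrt\kappa\,\Lambda C_{\rm in}+{\rm H.c.}\big\}+\sqrt h\,\xi,\\
h&=\mu\gamma_{\rm int}\Lambda^2+\gamma_mn_{\rm th}.
\end{aligned} \tag{6}
$$

Here $\sqrt h\,\xi=i\sqrt{\mu\gamma_{\rm int}}\,\Lambda(D_{\rm in}-D_{\rm in}^\dagger)+\sqrt{\gamma_mn_{\rm th}}\,\xi_m$. Thus $\xi$ is a self-commuting white noise of unit strength, independent of $C_{\rm in}$.

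The canonical transformation $c=a+\Lambda x$, $P=p+2i\Lambda(a-a^\dagger)$ removes $C_{\rm in}$ from the force. Substitution in Eq. (6) gives

$$
\begin{aligned}
\dot x&=\omega_MP-2i\omega_M\Lambda(c-c^\dagger),\\
\dot P&=-Kx+2i(S^*c-Sc^\dagger)+2\sqrt h\,\xi,\\
\dot c&=-zc+Sx+\Lambda\dot x+\sqrt\kappa\,C_{\rm in},
\end{aligned} \tag{7}
$$

where

$$
S=(\mu+1)\dot\Lambda+\Big(\frac{\mu\gamma_{\rm int}}2-i\omega_h\Big)\Lambda,\qquad
K=\omega_M+4\Lambda^2(\Delta-2\omega_h). \tag{8}
$$

For $\Delta\sim\gamma\gg|\omega_h|$, the pump creates a spring $4\Lambda^2\Delta$, while the white force noise it adds is only about $\gamma_{\rm int}\Lambda^2$. The ratio of these two quantities is the coefficient $\alpha/4$ in Eq. (2).

To find $n$ at a time $T$, we consider $\mathcal O(t)=\frac12(kx+qP)+\chi c+\tilde\chi c^\dagger$, with coefficients obeying the adjoint equations

$$
\begin{aligned}
\dot k&=Kq-2(S\chi+S^*\tilde\chi), &\qquad \dot q&=-\omega_M[k+2\Lambda(\chi+\tilde\chi)],\\
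\dot\chi&=z\chi-i(S^*q+\Lambda\dot q), & \dot{\tilde\chi}&=z^*\tilde\chi+i(Sq+\Lambda\dot q).
\end{aligned} \tag{9}
$$

The terminal values $k=1$, $q=i$, $\chi=-\tilde\chi=\Lambda(T)$ give $\mathcal O(T)=b(T)$. By Eq. (7),

$$
\dot{\mathcal O}=\sqrt\kappa(\chi C_{\rm in}+\tilde\chi C_{\rm in}^\dagger)+q\sqrt h\,\xi .
$$

A pump erases the initial state if the solution of Eq. (9) vanishes as $t\to-\infty$. In that case $b(T)$ is the integral of $\dot{\mathcal O}$, and

$$
n=\int_{-\infty}^T\big(\kappa|\tilde\chi|^2+h|q|^2\big)dt,\qquad
\kappa\int_{-\infty}^T\big(|\chi|^2-|\tilde\chi|^2\big)dt=1. \tag{10}
$$

The second relation expresses $[b,b^\dagger]=1$. Both are exact for Eqs. (4).

Below, $\|\cdot\|$ denotes the $L^2$ norm in time. The notation $X\lesssim Y$ means $X\le{\rm const}\cdot Y$, and $X\asymp Y$ means that this holds in both directions. These constants, and those in $O(\cdot)$, depend only on $W/\gamma$ and on fixed upper bounds for $|g_\omega/g_\gamma|$ and $\alpha L$.

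## III. Limit for a constant pump

Equation (1) was obtained at weak coupling and at the Fano condition. We first check that no other constant settings remove the power law.

Setting $x=0$ in Eq. (6), we obtain the spectrum of the stochastic force:

$$
S_{ff}(\omega)=h+\kappa\Lambda^2|G|^2,\qquad G(\omega)=\frac{\mu z^*+iR}{z-i\omega}-1 .
$$

We have $|dG/d\omega|\le2(|G|+1)/\kappa$ and $S_{ff}\ge2\Lambda^2|G|\sqrt{\mu\kappa\gamma_{\rm int}}$. Hence

$$
\Big|\frac{d\ln S_{ff}}{d\omega}\Big|\le\tau_0\equiv\frac2\kappa\Big(2+\sqrt{\gamma/\gamma_{\rm int}}\Big).
$$

In a stable stationary state, the displacement spectrum $S_{xx}$ equals $S_{ff}$ times an even function of $\omega$, namely the squared modulus of the exact susceptibility. For $\omega>0$ this gives

$$
S_{xx}(\omega)-S_{xx}(-\omega)\le\tau_0\omega\,[S_{xx}(\omega)+S_{xx}(-\omega)].
$$

The commutator $[x,p]=2i$ requires $\int\omega S_{xx}\,d\omega/2\pi=\omega_M$, while $\int\omega^2S_{xx}\,d\omega/2\pi=\omega_M^2\langle p^2\rangle$. Therefore $\langle p^2\rangle\ge1/(\tau_0\omega_M)$, and

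$$
n\ge\frac{\kappa}{8\omega_M\big(2+\sqrt{\gamma/\gamma_{\rm int}}\big)}-\frac12 . \tag{11}
$$

Thus, at any power, detuning, and coupling ratio, stationary ground-state cooling with $\gamma\gg\omega_M$ requires $\gamma_{\rm int}/\gamma\lesssim(\omega_M/\gamma)^2$.

## IV. Cooling in an optical spring followed by its release

Let

$$
\delta=\max\{\alpha^{1/6},\,(8\omega_M/\gamma)^{1/4}\}. \tag{12}
$$

We show that, for sufficiently small $\delta$, there is a pump with $|\Delta(t)|\le W$ which erases the initial state, ends at a finite time, and leaves

$$
n\le[1+O(\delta)]\Big(\frac{\alpha L}4+3.6\,\frac{n_{\rm th}}Q\Big)+c_W\delta^4 . \tag{13}
$$

The coefficient $c_W$ is bounded. For $W=\gamma$ one may take $c_W=3.7$ once $\delta$ is small enough.

### A. Pump waveform

Let $\sigma(t)>0$ obey the Ermakov equation, and define the Lewis–Riesenfeld ladder operator $B$ [17]:

$$
\ddot\sigma+\omega_MK\sigma=\frac{\omega_M^2}{\sigma^3},\qquad
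B=\frac12\Big[\frac x\sigma+i\Big(\sigma P-\frac{\dot\sigma}{\omega_M}x\Big)\Big],\qquad
\Omega\equiv\frac{\omega_M}{\sigma^2}. \tag{14}
$$

At all times we impose the Fano condition for the instantaneous frequency, $\omega_h=\Omega$. Equations (7) become

$$
\begin{aligned}
\dot B&=-i\Omega B-s^*c+\zeta c^\dagger+i\sigma\sqrt h\,\xi,\\
\dot c&=-(z+d)c+sB+\zeta B^\dagger+d\,c^\dagger+\sqrt\kappa\,C_{\rm in},
\end{aligned} \tag{15}
$$

with

$$
\zeta=\sigma\Big[(\mu+1)\dot\Lambda+\frac{\mu\gamma_{\rm int}}2\Lambda\Big]+\dot\sigma\Lambda,\qquad
s=\zeta-2i\Omega\sigma\Lambda,\qquad d=2i\omega_M\Lambda^2. \tag{16}
$$

The coupling $s$ exchanges excitations and cools the oscillator. The couplings $\zeta$ and $d$ create pairs, and we will keep them small.

We prescribe $\sigma$ and deduce the pump from it. Set $\Omega_*=\delta\gamma/2$ and $t_1=8/(\delta^4\gamma)$, so that $\omega_Mt_1\le1$. Let $j(t)=0$ for $t\le0$ and $j(t)=t^2/(t^2+t_1^2)$ for $t>0$. Define

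$$
\Theta(t)=\frac1{\Omega_*}+2\int_0^tj\,dt',\qquad v=1-\frac{\omega_M\Theta}4,\qquad \sigma^2=1-v^4 . \tag{17}
$$

The protocol ends at the time $T$ at which $v=0$. For $t\le0$ the frequency is constant, $\Omega=\Omega_0\approx\Omega_*$. It then decreases monotonically to $\omega_M$.

We choose the fixed coupling ratio by $R=\Omega_0-(\mu+1)W$, which means $g_\omega/g_\gamma=-2W/\gamma+O(\delta)$. The Fano condition and Eqs. (8) and (14) then give the pump:

$$
\Delta=W-\frac{\Omega_0-\Omega}{\mu+1},\qquad
\Lambda=\frac{\Omega v}{2}\sqrt{\frac{N}{\omega_M(\Delta-2\Omega)}}, \tag{18}
$$

$$
N=v^2(2-v^4)+\frac{3-v^4}2\,j^2-\frac{v}{\Omega}\frac{dj}{dt}. \tag{19}
$$

The Appendix shows that $N\asymp1$, so this pump is well defined. At $t=T$ we have $\Lambda=0$, $\sigma=1$, and $\dot\sigma=0$. Hence $B(T)=b(T)$.

In the stationary stage, $t\le0$, Eqs. (16) and (18) give

$$
\sigma^2\Lambda^2\asymp\delta,\qquad |s|\asymp\delta^{3/2}\gamma,\qquad |\zeta/s|\lesssim\delta^5 . \tag{20}
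$$

For the release, $0<t<T$, the Appendix gives

$$
\theta\equiv\frac{4\|\zeta\|_{(0,T)}}{\sqrt\kappa}+\frac{2\max_t|d|}{\kappa}\lesssim\delta^2, \tag{21}
$$

$$
\int_0^Th\sigma^2dt\le[1+O(\delta)]\frac{\alpha L}4+3.6\,\frac{n_{\rm th}}Q+O(\delta^4). \tag{22}
$$

### B. Phonon number

We write $\mathcal O=\beta B+\tilde\beta B^\dagger+\chi c+\tilde\chi c^\dagger$, so that $q=i\sigma(\beta-\tilde\beta)$. With a prime denoting the derivative with respect to $\tau=T-t$, the adjoint of Eq. (15) is

$$
\begin{aligned}
\beta'&=-i\Omega\beta+s\chi+\zeta\tilde\chi, &\quad \chi'&=-(z+d)\chi-s^*\beta+\zeta\tilde\beta+d^*\tilde\chi,\\
\tilde\beta'&=i\Omega\tilde\beta+s^*\tilde\chi+\zeta\chi, & \tilde\chi'&=-(z+d)^*\tilde\chi-s\tilde\beta+\zeta\beta+d\chi .
\end{aligned} \tag{23}
$$

At $\tau=0$, $\beta=1$ and the other coefficients vanish. Define

$$
E(\tau)=|\tilde\beta|^2+|\tilde\chi|^2+\kappa\int_0^\tau|\tilde\chi|^2d\tau' .
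$$

Equations (23) imply

$$
|\beta|^2+|\chi|^2+\kappa\int_0^\tau|\chi|^2d\tau'=1+E,\qquad
E'=2\,{\rm Re}\big[\zeta\tilde\beta^*\chi+\tilde\chi^*(\zeta\beta+d\chi)\big]. \tag{24}
$$

Fix any finite horizon in $\tau$ that extends into the stationary stage. Up to this horizon, let $\epsilon^2=\sup E$ and $M^2=1+\epsilon^2$. Then

$$
|\beta|,\ \sqrt\kappa\|\chi\|\le M,\qquad |\tilde\beta|,\ \sqrt\kappa\|\tilde\chi\|\le\epsilon .
$$

We also need the norms of $\beta$ and $\tilde\beta$ over the stationary stage, denoted by a subscript 0. From Eq. (23),

$$
(\chi\beta^*)'=-s^*|\beta|^2-(z+d-i\Omega)\chi\beta^*+(\zeta\tilde\beta+d^*\tilde\chi)\beta^*+s^*|\chi|^2+\zeta\chi\tilde\chi^* .
$$

Integrating over that stage, where the coefficients are constant, we obtain

$$
|s|\,\|\beta\|_0^2\le\big(Z\|\chi\|+|d|\,\|\tilde\chi\|+|\zeta|\,\|\tilde\beta\|_0\big)\|\beta\|_0+O(M^2), \tag{25}
$$

with $Z=|z+d-i\Omega_0|\asymp\gamma$. The derivative of $\tilde\chi\tilde\beta^*$ gives the same inequality with tilded and untilded variables interchanged. Adding the two and using $|\zeta|\ll|s|\ll\gamma$ yields

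$$
\|\beta\|_0+\|\tilde\beta\|_0\lesssim M\sqrt\gamma/|s| . \tag{26}
$$

Now we integrate $E'$ and apply the Cauchy–Schwarz inequality. The $\zeta$ terms during the release, together with the $d$ term at all times, contribute at most $\theta\epsilon M$. The $\zeta$ terms in the stationary stage contribute $O(|\zeta/s|M^2)$, by Eq. (26). Thus

$$
\epsilon^2\le\theta\epsilon M+O(\delta^5)M^2,\qquad\text{whence}\qquad
\epsilon^2\le[\theta^2+O(\delta^5)](1+\epsilon^2). \tag{27}
$$

For small $\delta$, this gives $\epsilon\lesssim\delta^2$ independently of the horizon.

The solution is therefore square integrable over the whole stationary stage. Since the coefficients there are constant, it decays exponentially, and the initial state is erased. The same estimates with arbitrary data at $t=0$ show that this stage is stable, with a relaxation time $O(\gamma/|s|^2)$.

Equation (10) now gives

$$
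n\le\epsilon^2+(M+\epsilon)^2\int_0^Th\sigma^2dt+(h\sigma^2)_{t=0}\big(\|\beta\|_0+\|\tilde\beta\|_0\big)^2 . \tag{28}
$$

By Eqs. (20) and (26), the last term is $O(\alpha/\delta^2)+O(\delta^4n_{\rm th}/Q)$. Since $\alpha\le\delta^6$, Eqs. (22), (27), and (28) prove Eq. (13) with a bounded $c_W$.

To evaluate $c_W$, take $W=\gamma$ and $\delta\to0$. Equation (25) and its counterpart give $\|\beta\|_0\le[1+o(1)]Z/(|s|\sqrt\kappa)$ and $\|\tilde\beta\|_0=o(\sqrt\gamma/|s|)$. The loss part of the last term of Eq. (28) is then, to leading order, at most

$$
\frac{\gamma_{\rm int}Z^2}{4\kappa\Omega_*^2}\simeq1.25\,\frac{\alpha}{\delta^2}\le1.25\,\delta^4 .
$$

By the Appendix, $\theta^2/\delta^4$ tends to a value below $1.50$, and the remainder in Eq. (22) is asymptotically below $0.88\,\delta^4$. The sum of the three coefficients is less than $3.7$.

## V. Limit for an arbitrary pump

We now show that every pump with $|\Delta(t)|\le W$ that erases the initial state leaves, at any time,

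$$
n\ge\frac{\alpha L}4\big[1-O(L^{-1/2})\big]. \tag{29}
$$

The pump amplitude and its rate of change are unrestricted, and the pump may be on or off at the observation time.

The proof has two steps. Erasing the initial state forces the mechanical coefficients in Eq. (9) to become large. Their growth, in turn, costs $\alpha/4$ phonons per unit of the logarithm of their squared size.

We may assume that $L$ is large and $n\le\alpha L$. Then Eq. (10) implies

$$
\|\Lambda q\|^2\le\frac n{\gamma_{\rm int}}\lesssim\frac L\gamma,\qquad
\|\chi\|^2,\ \|\tilde\chi\|^2\le\frac{1+n}\kappa\lesssim\frac1\gamma . \tag{30}
$$

In particular, $F\equiv|\chi|+|\tilde\chi|+2|\Lambda q|$ obeys $\|F\|^2\lesssim L/\gamma$.

To eliminate $\dot\Lambda$ from Eq. (9), we use the variables

$$
Y=\chi+\tilde\chi,\qquad k_+=k+2(\mu+1)\Lambda Y,\qquad y=q\chi^*-q^*\tilde\chi .
$$

Direct differentiation gives

$$
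\begin{aligned}
\dot Y&=z\chi+z^*\tilde\chi+2\omega_h\Lambda q,\\
\dot q&=-\omega_M(k_+-2\mu\Lambda Y),\\
\dot k_+&=\big\{\omega_M+4\Lambda^2[\Delta+(\mu-1)\omega_h]\big\}q+2\Lambda\big[(\kappa+iR)\chi+(\kappa-iR)\tilde\chi\big],\\
\dot y&=z^*y+\dot q\chi^*-\dot q^*\tilde\chi+i\Lambda(q\dot q^*-q^*\dot q).
\end{aligned} \tag{31}
$$

At $t=T$ we have $Y=y=0$ and $k_+=1$. The first equation gives $\sup|Y|^2\le2\|Y\|\|\dot Y\|\lesssim L$.

Next, let

$$
w={\rm Im}(k_+^*q),\qquad \mathcal E=\tfrac12\big(|k_+|^2+|q|^2\big).
$$

Both equal 1 at $t=T$, and $w\to0$ in the remote past. Let $t_*$ be the last time before $T$ at which $w=1-1/L$. From here on we work on $[t_*,T]$, where $w\ge1-1/L$, and we denote the maximum of $\mathcal E$ there by $\mathcal E_m$.

Since $w\le|k_+||q|$, both $|k_+|$ and $1/|q|$ are $O(\sqrt{\mathcal E_m})$. Equation (30) then gives $\|\Lambda\|^2\lesssim\mathcal E_mL/\gamma$.

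For the first step, the last two terms of the equation for $y$, together with $\dot q\chi^*$, are bounded in modulus by

$$
|\dot q|F\le\omega_M|k_+|F+2\mu\omega_M|\Lambda Y|F .
$$

Integrated backward from $T$, that equation has a kernel of modulus $e^{-\kappa\tau/2}$. This kernel has $L^1$ norm $2/\kappa$ and $L^2$ norm $\kappa^{-1/2}$. Young's inequality yields

$$
\|y\|\le\frac{2\omega_M}\kappa\sup|k_+|\,\|F\|+\frac{2\mu\omega_M}{\sqrt\kappa}\sup|Y|\,\|\Lambda\|\|F\|
\lesssim\omega_M\sqrt{\mathcal E_m}\,(L/\gamma)^{3/2}. \tag{32}
$$

Equations (31) also give

$$
\dot w=2\Lambda\,{\rm Im}[(\kappa-iR)y]+2\mu\omega_M\Lambda\,{\rm Im}(k_+^*Y).
$$

Integrating over $[t_*,T]$, we find

$$
\frac1L\lesssim\gamma\|\Lambda\|\|y\|+\omega_M\sqrt{\mathcal E_m}\,\|\Lambda\|\|Y\|\lesssim\frac{\omega_M}\gamma\,\mathcal E_mL^2 .
$$

Hence

$$
\ln\mathcal E_m\ge L-3\ln L-O(1). \tag{33}
$$

For the second step, we use $|k_+|^2|q|^2=[{\rm Re}(k_+^*q)]^2+w^2$. It implies

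$$
|{\rm Re}(k_+^*q)|\le\frac{\mathcal E|q|^2}w,\qquad |k_+|\le\frac{2\mathcal E|q|}w,\qquad \mathcal E\ge w .
$$

In $\dot{\mathcal E}={\rm Re}(q^*\dot q+k_+^*\dot k_+)$, the free-oscillation terms cancel. The remaining terms give

$$
w\Big|\frac{d\ln\mathcal E}{dt}\Big|\le4[W+O(\gamma_{\rm int})]\,|\Lambda q|^2+O(\gamma)\,|\Lambda q|\big(|\chi|+|\tilde\chi|\big).
$$

Integration and Eq. (30) lead to

$$
(1-1/L)\ln\mathcal E_m\le\frac{4n}\alpha+O(\sqrt L). \tag{34}
$$

Equations (33) and (34) prove Eq. (29). Together with Eq. (13), they establish Eq. (2).

The bound also covers protocols of finite duration. Suppose that the pump starts from zero, with the cavity in vacuum and the oscillator in a thermal state of occupation $n_i\ge2n$. At the starting time, write $\mathcal O=\beta b+\tilde\beta b^\dagger+\chi a+\tilde\chi a^\dagger$. The expression for $n$ acquires the terms $n_i|\beta|^2+(n_i+1)|\tilde\beta|^2+|\tilde\chi|^2$, and the commutator still gives $\kappa\|\chi\|^2\le1+n$. Thus Eq. (30) remains valid. At that time $w=|\beta|^2-|\tilde\beta|^2\le1/2$, so $t_*$ exists and the proof is unchanged.

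## VI. Comparison with other protocols

### A. Stationary dissipative-coupling-assisted cooling

According to Eqs. (1) and (11), a constant pump reaches $n<1$ only if $\gamma_{\rm int}/\gamma\lesssim(\omega_M/\gamma)^2$. For a shaped pump, Eq. (2) gives the asymptotically sharp threshold

$$
\frac{\gamma_{\rm int}}\gamma<\frac{4W/\gamma}{\ln(\gamma/\omega_M)} . \tag{35}
$$

The thermal limit improves as well. At $\gamma_{\rm int}=0$, Eq. (13) gives

$$
n\lesssim\frac{n_{\rm th}}Q+\frac{\omega_M}\gamma . \tag{36}
$$

Deep cooling then requires only $Q/n_{\rm th}\gg1$, whereas Eq. (1) requires $Q/n_{\rm th}\gg\gamma/\omega_M$.

As an illustration, take $\gamma/\omega_M=10^3$, $\gamma_{\rm int}/\gamma=10^{-2}$, $n_{\rm th}/Q=10^{-4}$, and $W=\gamma$. Equation (1) gives $n_{\rm int}=625$, and Eq. (11) excludes $n<10$ for every constant pump. The leading terms of Eq. (13) add up to about $0.19$, most of which comes from the $\delta^4$ term. This last number is only indicative, since $\delta\approx0.46$ is not small and we have not evaluated the higher-order constants.

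The improvement is paid for with pump power. The stationary stage needs $\Lambda^2\approx\delta^2\gamma^2/(16\omega_MW)$, while the protocol of Refs. [2,3] needs $\Lambda^2=n_{\rm diss}/2$. At equal $g_\gamma$, the example requires about two orders of magnitude more intracavity photons. Classical pump noise, absorption heating, other mechanical modes, and errors in balancing the mean force lie outside our model and may matter at such powers.

### B. Squeezing-assisted and feedback-assisted cooling

Intracavity squeezing is insensitive to internal loss [5,6]. Its optimized stationary limit is $2n_{\rm th}/Q+\sqrt{n_{\rm th}/Q}$ [6]. Equation (13) lies below this value when $\alpha L$ and $\delta^4$ are small compared with $\sqrt{n_{\rm th}/Q}\ll1$, and it requires no nonlinear medium. At larger loss, intracavity squeezing remains preferable.

Feedback cooling is limited by $(\eta^{-1/2}-1)/2$, where $\eta$ is the total detection efficiency [3,7]. With perfect detectors this is about $\gamma_{\rm int}/4\gamma$, which is below Eq. (13). For $\eta=0.77$, as in Ref. [7], it is $0.07$. The present protocol has no such detector-imposed floor.

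Both of these methods maintain a cold state. Ours prepares it at the time $T$, after which the oscillator heats at the rate $\gamma_mn_{\rm th}$.

## VII. Conclusions

The strong sensitivity to internal loss found in Ref. [3] persists for every constant pump, but it is largely removed by pump shaping. One coherent beam, kept at the Fano condition, can stiffen the oscillator, cool it, and return it to its bare frequency. The loss-induced phonon number then grows only logarithmically with $\gamma/\omega_M$, and the thermal contribution is of order $n_{\rm th}/Q$.

The leading term, $(\gamma_{\rm int}/4W)\ln(\gamma/\omega_M)$, is optimal, including its coefficient, for pumps of bounded instantaneous detuning and for a bounded ratio of the coupling constants. We have not shown that the thermal term or the remainder $\delta^4$ in Eq. (13) is optimal.

## Appendix: Estimates for the waveform

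Equation (17) gives $\dot v=-\omega_Mj/2$, $\dot\Omega/\Omega=-2v^3j\Omega$, and $\Theta/4\le1/\Omega\le\Theta$. With $g=\sigma^2$, the Ermakov equation reads

$$
\omega_MK-\omega_M^2=\Omega^2\Big[1-g^2+\frac{\dot g^2}{4\omega_M^2}-\frac{g\ddot g}{2\omega_M^2}\Big]=\Omega^2v^2N .
$$

Combined with Eq. (8), this yields Eqs. (18) and (19).

To bound $N$, we use $\int_0^tj\,dt'\le t^3/(3t_1^2)$ and $dj/dt\le1/t_1$, which imply $\Theta\,dj/dt\le4j^2/3+\delta^3/4$. Since $0\le v,j\le1$,

$$
N\ge v^2+j^2-\frac43vj-\frac{\delta^3}4\ge\frac{v^2+j^2}3-\frac{\delta^3}4\ge\frac1{12}-\frac{\delta^3}4 .
$$

The last inequality holds because $j\ge1/2$ for $t\ge t_1$ and $v\ge1/2$ for $t\le t_1$. Also $N\le7/2$, so $N\asymp1$. Furthermore, $4/\omega_M=\Theta(T)\ge2T-\pi t_1$ gives $\omega_MT\le2+\pi/2<3.6$.

Let $t_0=(3t_1^2/2\Omega_*)^{1/3}=192^{1/3}/(\delta^3\gamma)$. Then

$$
\Omega\asymp\frac{\Omega_*}{1+(t/t_0)^3}\quad(0\le t\le t_1),\qquad \Omega\asymp\frac1t\quad(t_1\le t\le T). \tag{A1}
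$$

It follows that $j\Omega\lesssim(t+t_0)^{-1}$ and $\int_0^T\Omega\,dt\lesssim\delta^{-2}+L$. We also have

$$
|dj/dt|\lesssim(t+t_1)^{-1},\qquad |d^2j/dt^2|\lesssim(t+t_1)^{-2},\qquad 1/\Omega\lesssim t+t_1 .
$$

Hence $|\dot v|$, $|\dot\Omega|/\Omega$, and $|\dot N|$ are all $O((t+t_0)^{-1})$. Because $\Delta-2\Omega=W[1-O(\delta)]$, Eqs. (16) and (18) give

$$
|\zeta|\lesssim\sqrt{\frac\Omega\gamma}\Big(\frac1{t+t_0}+\gamma_{\rm int}\Big),\qquad |d|\lesssim\delta^2\gamma . \tag{A2}
$$

Therefore $\|\zeta\|_{(0,T)}^2/\gamma\lesssim\delta^4+\alpha^2(\delta^{-2}+L)\lesssim\delta^4$, which proves Eq. (21).

The heating rate during the release is

$$
h\sigma^2=\frac{\mu\gamma_{\rm int}\,\Omega v^2N}{4(\Delta-2\Omega)}+\gamma_mn_{\rm th}\sigma^2 .
$$

The second term integrates to at most $3.6\,n_{\rm th}/Q$. By Eq. (A1), the first contributes $O(\alpha/\delta^2)$ on $[0,t_1]$. On $[t_1,T]$ we have $\Theta=2t+O(t_1)$ and $N=2+O(\omega_Mt+t_1^2/t^2)$, so that

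$$
\Omega v^2N\le\frac1t\Big[1+O\Big(\omega_Mt+\frac{t_1}t\Big)\Big].
$$

The integral of this expression is at most $\ln(T/t_1)+O(1)\le L+O(1)$. This proves Eq. (22).

Finally, take $W=\gamma$ and let $\delta\to0$ at fixed $u=t/t_0$. Then $\Omega/\Omega_*\to(1+u^3)^{-1}$, $v\to1$, and $N\to1$, while $t_0\dot v$ and $t_0\dot N$ vanish. To leading order, $\zeta=\frac32\sigma\Lambda\dot\Omega/\Omega$ and $\sigma^2\Lambda^2=\Omega/4\gamma$. The $\gamma_{\rm int}$ term of $\zeta$ is negligible in norm, and Eqs. (A1) and (A2) justify dominated convergence. The required integrals are

$$
I=\int_0^\infty\frac{du}{1+u^3}=\int_0^\infty\frac{9u^4\,du}{(1+u^3)^3}=\frac{2\pi}{3\sqrt3}.
$$

We obtain

$$
\theta\simeq\frac3\gamma\sqrt{\frac{I\Omega_*}{t_0}}+\frac{\Omega_*^2}{\gamma^2}\simeq1.221\,\delta^2 .
$$

The loss contribution from $[0,t_1]$ is $\alpha I\Omega_*t_0/4\simeq0.872\,\alpha/\delta^2$ to leading order. These are the values used in Sec. IV B.
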